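\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{A Short Proof of Energy Conservation in Onsager's Conjecture with Physical Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardos, Titi and Wiedemann proved that a weak solution of the incompressible Euler equations in a bounded domain conserves energy if the velocity has interior H\"older exponent above $1/3$, the pressure lies in a negative Sobolev space near the boundary, and the normal energy flux vanishes at the boundary. We give a short, self-contained proof of this theorem. One test function and an integration by parts show that the pressure is locally square integrable in space, and nothing more is needed about it. The proof uses no Schauder or Calder\'on--Zygmund estimate, no boundary value problem, no mollification in time and no Aubin--Lions theorem.
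\end{abstract}

\section{Introduction}

Onsager \cite{ON} predicted in 1949 that $1/3$ is the critical H\"older exponent for the conservation of energy in an ideal incompressible fluid. In the absence of boundaries, conservation above this exponent was proved by Constantin, E and Titi \cite{CET}, after work of Eyink \cite{Ey}, and Duchon and Robert \cite{DR} gave a local form of the result. The sharpness of the exponent is due to Isett \cite{Is}; see also \cite{BDSV}.

In bounded domains, Bardos and Titi \cite{BT} treated velocities that are H\"older continuous up to the wall. Bardos, Titi and Wiedemann \cite[Theorem 4.1]{BTW} then found hypotheses that leave room for a boundary layer. Their theorem, restated as Theorem~\ref{global} below, says that a weak solution $(u,p)$ conserves energy when
\begin{itemize}
\item $p\in L^{3/2}_tH^{-\beta}_x$ near the boundary, for some $\beta<\infty$;
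\item $u\in L^3_tC^{0,\alpha}_x$ on each interior cylinder, with $\alpha>1/3$ depending on the cylinder;
\item the normal component of $(\frac12|u|^2+p)u$ tends to zero in the mean at the boundary.
\end{itemize}

Several related criteria allow rougher velocities but assume from the start that the pressure is a function. Near the boundary, Drivas and Nguyen \cite{DN} take it in $L^{3/2}_tL^\infty_x$, Nguyen and Nguyen \cite{NN} in $L^{3/2}_{t,x}$, and De Rosa and Inversi \cite{DI} in $L^1_tL^\infty_x$. The general theorem of \cite{BGSTW2} is applied to the Euler equations with $p\in L^3_{\rm loc}$. The short proofs in \cite{DN,NN} also assume that $u$ is weakly continuous in time, and refer elsewhere for the mollification in time. For the theorem as stated above, the only proof we know of is the original one. It shows that $p$ is H\"older continuous in the interior, by a Schauder estimate and an auxiliary Dirichlet problem. It then extends the solution to the whole space, mollifies in space and time, and removes the two mollifications with the Aubin--Lions theorem.

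The purpose of this note is to prove the theorem without these steps. We estimate the pressure by duality in $L^2_x$, and not in the spaces $C^{0,\alpha}_x$ or $L^{3/2}_x$ that the problem suggests. Those spaces call for Schauder or Calder\'on--Zygmund theory. In $L^2$ the corresponding estimate is the identity
\begin{equation}\label{hess}
\int|\nabla^2f|^2\,dx=\int|\Delta f|^2\,dx,\qquad f\in\D(\R^n),
\end{equation}
which follows by integrating by parts twice. The resulting bound makes the spatially mollified velocity absolutely continuous in time. A single limit then gives the local energy balance between any two instants, with no exceptional times.

The other ingredients are known. The commutator estimate is that of \cite{CET}, centered at the local mean as in \cite{BGSTW1}. That integrability of the pressure suffices for a local balance is visible in \cite{DR,NN,BGSTW2}. Localizing the Newtonian potential with a cutoff is the classical proof of Weyl's lemma. This device is applied to the pressure in \cite{CKN} and in \cite{BTW}, while we apply it to the test function. The passage from the local to the global balance is taken from \cite{BTW}. Our contribution is the shorter route through these ideas.

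Section~\ref{sec:weak} fixes notation. Sections~\ref{sec:local} and~\ref{sec:global} contain the whole proof. Section~\ref{sec:visc} shows that the $L^2$ bound also suffices for the application to vanishing viscosity in \cite{BTW}, and Section~\ref{sec:concl} shows that the hypothesis on the pressure can be replaced by local integrability.

\section{Weak solutions and notation}\label{sec:weak}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded open set, and
\[
d(x)=\dist(x,\partial\Omega),\qquad V=\{x\in\Omega:\ d(x)<\eta_0\}
\]
for a fixed $\eta_0>0$. The letter $I$ denotes an open subinterval of $(0,T)$, and $U$ denotes an open set with $U\subset\subset\Omega$.

A weak solution of the Euler equations consists of a field $u\in L^q((0,T);L^2(\Omega))$, for some $q\in[1,\infty]$, and a distribution $p\in\D'((0,T)\times\Omega)$ such that
\begin{equation}\label{euler}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=0,\qquad\nabla\cdot u=0\qquad\text{in }\D'((0,T)\times\Omega).
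\end{equation}
Here $u\otimes u$ is understood to be locally integrable, which is automatic under the hypotheses below. We write $\pair{\cdot}{\cdot}$ for the duality in space and time. If \eqref{euler} is tested with a gradient $\nabla f$, the time derivative drops out because $\nabla\cdot u=0$, and
\begin{equation}\label{poisson}
\pair{p}{\Delta f}=-\iint u\otimes u:\nabla^2f\,dx\,dt,\qquad f\in\D((0,T)\times\Omega).
\end{equation}

The only property of $H^{-\beta}(V)$ that we use is that, for a nonnegative integer $m\ge\beta$,
\[
|\langle\pi,r\rangle|\le C\|\pi\|_{H^{-\beta}(V)}\|r\|_{C^m},\qquad \pi\in H^{-\beta}(V),\quad r\in\D(V).
\]

\section{The local energy balance}\label{sec:local}

\begin{theorem}\label{local}
Let $(u,p)$ be a weak solution with the following two properties.
\begin{enumerate}
\item For some $\beta<\infty$,
\begin{equation}\label{Hp}
p\in L^{3/2}((0,T);H^{-\beta}(V)).
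\end{equation}
\item For every $I\times U\subset\subset(0,T)\times\Omega$ there is $\alpha\in(\frac13,1]$ such that
\begin{equation}\label{Hu}
\int_I\|u(t)\|^3_{C^{0,\alpha}(\overline U)}\,dt<\infty.
\end{equation}
\end{enumerate}
Then $p\in L^{3/2}(I;L^2(U))$ on every such cylinder. After modification on a null set of times, $u$ is continuous from $(0,T)$ to $\D'(\Omega)$, and $u(t)\in L^2_{\rm loc}(\Omega)$ for every $t$. For all $t_1,t_2\in(0,T)$ and every Lipschitz function $\phi$ with compact support in $\Omega$,
\begin{equation}\label{balance}
\left[\int_\Omega\phi\,\frac{|u|^2}2\,dx\right]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\left(\frac{|u|^2}2+p\right)u\cdot\nabla\phi\,dx\,dt.
\end{equation}
\end{theorem}

\subsection{An $L^2$ estimate on the pressure}

\begin{proposition}\label{pressure}
Given $U$ and $\beta$, there are an open set $W\subset\subset\Omega$ and a constant $C$ such that
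\begin{equation}\label{pbound}
\|p\|_{L^{3/2}(I;L^2(U))}\le C\left(\|u\|^2_{L^3(I;L^4(W))}+\|p\|_{L^{3/2}(I;H^{-\beta}(V))}\right)
\end{equation}
whenever $(u,p)$ satisfies \eqref{poisson} and the right-hand side is finite.
\end{proposition}

\begin{proof}
Choose $\chi\in\D(\Omega)$ equal to $1$ near the compact set $\overline U\cup(\Omega\setminus V)$, and choose $W\supset\supp\chi$. Then $S=\supp\nabla\chi$ is a compact subset of $V$ disjoint from $\overline U$.

Let $N$ be the fundamental solution of the Laplacian, $\Delta N=\delta_0$. For $g\in\D(I\times U)$, set $w=N\star_xg$ and $f=\chi w\in\D(I\times W)$. Then
\[
\Delta f=g+r,\qquad r=2\nabla\chi\cdot\nabla w+w\,\Delta\chi.
\]
The remainder $r(t)$ is supported in $S$, and the kernel $N(x-y)$ is smooth near $S\times\overline U$. Differentiating under the integral sign, and then using \eqref{hess}, we get
\[
\|r(t)\|_{C^m}\le C\|g(t)\|_{L^2},\qquad
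\|\nabla^2f(t)\|_{L^2}=\|g(t)+r(t)\|_{L^2}\le C\|g(t)\|_{L^2}.
\]
Hence, by \eqref{poisson},
\begin{equation}\label{dual}
\begin{aligned}
|\pair pg|&=\left|\iint u\otimes u:\nabla^2f\,dx\,dt+\pair pr\right|\\
&\le C\int_I\left(\|u(t)\|^2_{L^4(W)}+\|p(t)\|_{H^{-\beta}(V)}\right)\|g(t)\|_{L^2}\,dt.
\end{aligned}
\end{equation}
Since the dual of $L^3(I;L^2(U))$ is $L^{3/2}(I;L^2(U))$, H\"older's inequality in time gives \eqref{pbound}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

On every interior cylinder, Proposition~\ref{pressure} gives $p\in L^{3/2}(I;L^2(U))$, and then \eqref{euler} gives $\partial_tu\in L^{3/2}(I;H^{-1}(U))$. Using a countable exhaustion by cylinders, we modify $u$ on a null set of times so that it is absolutely continuous from $I$ to $H^{-1}(U)$ on each of them. In particular it is continuous with values in $\D'(\Omega)$.

Fix an interior cylinder with $t_1,t_2\in I$ and $\supp\phi\subset U$, and put $h(t)=\|u(t)\|_{C^{0,\alpha}(\overline U)}$. Let $\rho_\eps\ge0$ be a standard mollifier in $x$ alone, of radius $\eps<\min\{1,\dist(\supp\phi,\partial U)\}$. A superscript $\eps$ denotes convolution with $\rho_\eps$. Near $\supp\phi$, the field $v=u^\eps$ is smooth in $x$, absolutely continuous in $t$ and divergence free, and
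\[
\partial_tv+\nabla\cdot(v\otimes v+R)+\nabla p^\eps=0,\qquad R=(u\otimes u)^\eps-v\otimes v.
\]
We multiply by $\phi v$ and integrate by parts:
\begin{equation}\label{reg}
\left[\int\phi\,\frac{|v|^2}2\,dx\right]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int\left(\frac{|v|^2}2+p^\eps\right)v\cdot\nabla\phi\,dx\,dt
+\int_{t_1}^{t_2}\!\!\int R:\nabla(\phi v)\,dx\,dt.
\end{equation}

For $x\in\supp\phi$ and $|y-x|\le\eps$, the fluctuation $z(y)=u(y)-v(x)$ satisfies $|z|\le(2\eps)^\alpha h$. Since $\int\rho_\eps=1$ and $\int\nabla\rho_\eps=0$,
\[
R(x)=\int\rho_\eps(x-y)\,z(y)\otimes z(y)\,dy,\qquad
\nabla v(x)=\int z(y)\otimes\nabla\rho_\eps(x-y)\,dy.
\]
Thus $|R|\le C\eps^{2\alpha}h^2$ and $|\nabla(\phi v)|\le C\eps^{\alpha-1}h$. The last term in \eqref{reg} is therefore bounded by $C\eps^{3\alpha-1}\int_Ih^3\,dt$, which tends to zero with $\eps$. On $I\times\supp\phi$ we have $v\to u$ in $L^3$ and $p^\eps\to p$ in $L^{3/2}$. So the right-hand side of \eqref{reg} converges to that of \eqref{balance}, for all $t_1$ and $t_2$.

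For the left-hand side, first take $t_1$ with $u(t_1)\in L^2(\Omega)$. Then \eqref{reg} shows that $\int\phi\,|u^\eps(t_2)|^2\,dx$ stays bounded as $\eps\to0$, for every $t_2\in(0,T)$ and every $\phi\ge0$. Since $u^\eps(t_2)\to u(t_2)$ in the sense of distributions, $u(t_2)\in L^2_{\rm loc}(\Omega)$. Consequently $u^\eps(t)\to u(t)$ in $L^2_{\rm loc}(\Omega)$ for every $t$, and the left-hand side of \eqref{reg} converges to that of \eqref{balance}, for all $t_1$ and $t_2$. \qed

\section{From the local balance to global conservation}\label{sec:global}

The function $d$ is Lipschitz, so $\nabla d$ exists almost everywhere. Under the hypotheses of Theorem~\ref{local} the pressure is a function, and we may define the mean normal flux
\[
F_\eta(u,p)=\frac1\eta\int_0^T\!\!\int_{\{x\in\Omega:\ \eta/4<d(x)<\eta/2\}}
\left|\left(\frac{|u|^2}2+p\right)u\cdot\nabla d\right|dx\,dt.
\]
For the domains considered in \cite{BTW}, one has $\nabla d(x)=-\vec n(\sigma(x))$ almost everywhere near $\partial\Omega$, where $\sigma(x)$ is the nearest boundary point and $\vec n$ is the outward normal. Condition \eqref{Hf} below is then exactly the flux condition of that paper. Written with $\nabla d$, it requires no regularity of the boundary.

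\begin{theorem}[Bardos--Titi--Wiedemann]\label{global}
Let $(u,p)\in L^q((0,T);L^2(\Omega))\times\D'((0,T)\times\Omega)$, $1\le q\le\infty$, be a weak solution of the Euler equations. Assume \eqref{Hp} and \eqref{Hu} as in Theorem~\ref{local}, and
\begin{equation}\label{Hf}
\lim_{\eta\to0}F_\eta(u,p)=0.
\end{equation}
Then, after modification on a null set of times, $u\in L^\infty((0,T);L^2(\Omega))\cap C((0,T);L^2(\Omega))$ and
\[
\|u(t_2)\|_{L^2(\Omega)}=\|u(t_1)\|_{L^2(\Omega)}\qquad\text{for all }t_1,t_2\in(0,T).
\]
\end{theorem}

\begin{proof}
The functions $\phi_\eta=\min\{1,(4d/\eta-1)_+\}$ are Lipschitz, have compact support in $\Omega$, and increase to $1$ as $\eta\downarrow0$. Almost everywhere, $\nabla\phi_\eta$ equals $(4/\eta)\nabla d$ on $\{\eta/4<d<\eta/2\}$ and vanishes elsewhere. By \eqref{balance},
\[
\left|\int_\Omega\phi_\eta|u(t_2)|^2\,dx-\int_\Omega\phi_\eta|u(t_1)|^2\,dx\right|\le8F_\eta(u,p).
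\]
Take $t_1$ with $u(t_1)\in L^2(\Omega)$ and let $\eta\downarrow0$. By monotone convergence, $\|u(t_2)\|_{L^2(\Omega)}=\|u(t_1)\|_{L^2(\Omega)}$ for every $t_2$.

Being bounded in $L^2(\Omega)$ and continuous in $\D'(\Omega)$, the velocity is weakly continuous in $L^2(\Omega)$. Its norm is constant, so it is strongly continuous.
\end{proof}

\section{The vanishing viscosity limit}\label{sec:visc}

The H\"older continuity of the pressure is used again in \cite[Theorem 5.1]{BTW}, to pass to the limit in the boundary flux. Proposition~\ref{pressure} is enough there too, because the $L^1$ norm is weakly lower semicontinuous.

Let $u_\nu$, $0<\nu\le1$, be Leray--Hopf solutions of the Navier--Stokes equations with the no-slip condition, pressures $p_\nu$ and a common initial datum $u_0\in L^2(\Omega)$. Thus $(u_\nu,p_\nu)$ satisfies \eqref{euler} with $\nu\Delta u_\nu$ on the right-hand side of the momentum equation, $u_\nu$ is weakly continuous from $[0,T)$ to $L^2(\Omega)$ with $u_\nu(0)=u_0$, and
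\begin{equation}\label{LH}
\|u_\nu(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u_\nu\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2,\qquad0\le t<T.
\end{equation}

\begin{theorem}[Bardos--Titi--Wiedemann]\label{viscous}
Assume that
\begin{enumerate}
\item $p_\nu$ is bounded in $L^{3/2}((0,T);H^{-\beta}(V))$ for some $\beta<\infty$;
\item for every $U$, $u_\nu$ is bounded in $L^3((0,T);C^{0,\alpha}(\overline U))$ for some $\alpha=\alpha(U)>\frac13$;
\item $\lim_{\eta\to0}\limsup_{\nu\to0}F_\eta(u_\nu,p_\nu)=0$.
\end{enumerate}
Then every sequence $\nu\to0$ has a subsequence along which $u_\nu$ converges weak-$*$ in $L^\infty((0,T);L^2(\Omega))$ to the velocity $u$ of a weak Euler solution satisfying the hypotheses of Theorem~\ref{global}. The limit belongs to $C([0,T);L^2(\Omega))$, has initial value $u_0$ and conserves energy. Moreover,
\begin{equation}\label{nodiss}
\lim_{\nu\to0}\nu\int_0^t\|\nabla u_\nu\|_{L^2}^2\,ds=0\qquad\text{for every }t\in(0,T).
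\end{equation}
\end{theorem}

\begin{proof}
The viscous term is divergence free, so $(u_\nu,p_\nu)$ satisfies \eqref{poisson}. For every $U$, Proposition~\ref{pressure} bounds $p_\nu$ in $L^{3/2}((0,T);L^2(U))$, and the equation then bounds $\partial_tu_\nu$ in $L^{3/2}((0,T);H^{-2}(U))$. Hence the functions $t\mapsto\int u_\nu\cdot\psi\,dx$ are equicontinuous for each $\psi\in\D(\Omega)^n$. By \eqref{LH}, the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence with
\[
u_\nu(t)\rightharpoonup u(t)\ \text{ in }L^2(\Omega)\text{ for all }t\in[0,T),\qquad
p_\nu\rightharpoonup p\ \text{ in }L^{3/2}((0,T)\times U)\text{ for all }U,
\]
where $u$ is weakly continuous and $u(0)=u_0$. Weak-$*$ convergence follows by dominated convergence. The bounds in hypotheses 1 and 2 pass to $(u,p)$ by lower semicontinuity and Fatou's lemma.

For fixed small $\eps$, $u_\nu^\eps\to u^\eps$ pointwise and boundedly on $(0,T)\times U$. Hypothesis 2, on a slightly larger set, gives $\|u_\nu-u_\nu^\eps\|_{L^3((0,T)\times U)}\le C\eps^{1/3}$ uniformly in $\nu$. Therefore $u_\nu\to u$ in $L^3((0,T)\times U)$. It follows that $(u,p)$ solves \eqref{euler} and that the energy fluxes converge weakly in $L^1((0,T)\times U)$. Thus $F_\eta(u,p)\le\limsup_{\nu\to0}F_\eta(u_\nu,p_\nu)$, and Theorem~\ref{global} applies.

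The constant value of $\|u(t)\|_{L^2}$ on $(0,T)$ is at most $\|u_0\|_{L^2}$ by \eqref{LH}, and at least $\|u_0\|_{L^2}$ by weak continuity at $t=0$. So the norm is constant on $[0,T)$, and $u$ is strongly continuous there. Finally, along the subsequence, \eqref{LH} gives
\[
\limsup_{\nu\to0}\,2\nu\int_0^t\|\nabla u_\nu\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2-\|u(t)\|_{L^2}^2=0.
\]
Since every sequence has such a subsequence, \eqref{nodiss} follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close with two comments on the hypotheses.

\medskip
1. \emph{The hypothesis on the velocity.} In Theorems~\ref{local} and~\ref{global}, H\"older continuity is needed only for the last term of \eqref{reg}. The pressure estimate uses no more than $u\in L^3_tL^4_x$ in the interior.

\medskip
2. \emph{The hypothesis on the pressure.} The introduction of \cite{BTW} raises the question of removing \eqref{Hp}. Some assumption is needed to give $F_\eta$ a meaning, but local integrability is enough: \emph{Theorem~\ref{global} remains true with \eqref{Hp} replaced by $p\in L^1_{\rm loc}((0,T)\times V)$.}

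Indeed, let $I\subset\subset(0,T)$. Since $r(t)$ is supported in $S$, estimate \eqref{dual} holds with $\|p(t)\|_{L^1(S)}$ in place of $\|p(t)\|_{H^{-\beta}(V)}$. It then reads
\[
|\pair pg|\le\int_Ia(t)\,\|g(t)\|_{L^2}\,dt
\]
for a positive $a\in L^1(I)$. By the Cauchy--Schwarz inequality and the Riesz theorem in $L^2(I\times U;a\,dx\,dt)$, we have $p=ak$ with $k$ in that space. Hence $p\in L^1(I;L^2(U))$, which suffices for the absolute continuity of $u$ and for \eqref{reg}.

Take $\phi=\zeta^2$ in \eqref{reg}, with $\zeta\in\D(U)$, and let $E(t)=\|\zeta v(t)\|_{L^2}^2$. With constants independent of $\eps$,
\[
|E'|\le Ch^3+C\|p\|_{L^2(U)}E^{1/2}\le C\left(h^3+\|p\|_{L^2(U)}\right)(1+E).
\]
Gronwall's lemma, started at a time when $u\in L^2(\Omega)$, bounds $E$ on $I$ uniformly in $\eps$. Thus $u\in L^\infty(I;L^2(U))$ on every interior cylinder. Now $\|p\|_{L^2(U)}\|u\|_{L^2(U)}$ is integrable on $I$, so $p^\eps v\to pu$ in $L^1(I\times\supp\phi)$ by dominated convergence in time. The rest of the proof is unchanged.

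\end{document}
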